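# Minimax Changepoint Detection over Graphs by Packing Sparse Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

A signal on a weighted graph with $n$ vertices is observed in Gaussian noise, and we test whether it is constant or changes across a cut of sparsity at most $\rho$. The known spectral guarantees can miss the critical signal-to-noise ratio $\eta^*$ by a power of $n$. We introduce a quantity $\Psi(\rho)$, roughly the fourth root of the largest number of disjoint sparse sets of comparable size. On every graph and at every error level we prove
$$\Psi(\rho/2)\lesssim\eta^*(\rho)\lesssim\Psi(\alpha\rho),\qquad \alpha=O(\log(2+\eta^*)),$$
with absolute constants. The order of the inflation $\alpha$ is optimal. A polynomial-time test attains the upper bound with $\alpha=O(\log n)$ on all graphs and with constant $\alpha$ on graphs that exclude a fixed minor. Constant inflation in polynomial time on all graphs would give polynomial-size circuits that approximate the sparsest cut within a constant.

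## 1 Introduction

Given one noisy measurement at each vertex of a network, how strong must a change across a sparse cut be before it can be detected? Sharpnack, Rinaldo and Singh [21] approached this question by relaxing the likelihood ratio statistic to their spectral scan statistic. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the Laplacian eigenvalues. Their main theorem gives detection when the signal-to-noise ratio (SNR) is of larger order than
$$\Big(\sum_{i>1}\min\{1,\rho/\lambda_i\}\Big)^{1/2}.\tag{1}$$
Their later graph Fourier scan statistic [22] lowers this to
$$\Big(\sum_{i>1}\min\{1,\rho/\lambda_i\}^2\Big)^{1/4}.\tag{2}$$
Both bounds treat the indicator of a cut as an arbitrary smooth vector, and this is costly. On the square lattice with $\rho\asymp n^{-1/2}$ they are of order $n^{3/8}$ and $n^{1/8}$, whereas a constant SNR is enough. We show that the difficulty of the problem is governed by the number of disjoint sparse sets that the graph can hold.

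**Contributions.** (1) We bound the critical SNR above and below by one explicit packing quantity, evaluated at two values of the sparsity. No logarithmic factor is lost in the SNR, and the dependence on the error probability is sharp. (2) The ratio between the two sparsities is logarithmic in the SNR, with no dependence on $n$, and we prove that this order cannot be reduced. (3) We construct a polynomial-time test whose SNR requirement is within an absolute constant of the critical SNR at an inflated sparsity. On planar and other minor-free graphs the inflation is constant. (4) We show that the inflation needed by any such polynomial-time test is at least of the order of the best approximation ratio for sparsest cut.

**Related Work.** Cluster detection on particular graphs and for combinatorial classes is studied in [2, 3]. The tests in [19, 20] apply to general graphs with a constraint on the unnormalized cut size, and their guarantees involve effective resistances. The closest lower bound to ours is Theorem 2(b) of [22], which needs disjoint clusters of equal size that nearly cover the graph.

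For an arbitrary set of signal directions, Abdalla, Paouris and Vershynin [1] bound the detection radius from below by an optimization over priors. Zheng and Wang [23] prove that this bound is sharp up to constants. Their formula applies to our problem, but it does not evaluate the rate in terms of the graph or supply an efficient test.

Our construction borrows from graph partitioning. The relaxation and its rounding follow Bansal et al. [6] and Louis and Makarychev [16], using the orthogonal separators of [10] and the padded decompositions of [12]. Arora, Ge and Sinop [4] earlier derived low-dimensional structure in such relaxations from small-set expansion. Building one distribution of decompositions that serves all cuts is an idea of Räcke [18]. The statistical tools are second-moment lower bounds [15] and truncated $\chi^2$ statistics [11].

### 1.1 Problem Setup

Let $G=(V,E,w)$ be a connected weighted graph on $n\ge2$ vertices. We observe $y\sim N(\beta,\sigma^2I)$ with $\sigma$ known. Let $w(\partial C)$ be the weight of the edges between $C$ and $\bar C=V\setminus C$, and put
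$$\mathcal C(\rho)=\{\emptyset\ne C\subsetneq V:\ w(\partial C)\le\rho|C||\bar C|/n\}.$$
We assume that this class is nonempty. As in [21], we test
$$H_0:\beta=\mu\mathbf 1\qquad\text{against}\qquad H_1:\beta=\mu\mathbf 1+\delta\mathbf 1_C,\quad C\in\mathcal C(\rho),\quad\|\beta-\bar\beta\|\ge\eta.$$
Here $\mu,\delta,C$ are unknown and $\bar\beta$ is the projection of $\beta$ on the constant vectors. Without loss of generality $\sigma=1$ and $|C|\le n/2$, so that
$$\delta^2|C|/2\le\|\beta-\bar\beta\|^2\le\delta^2|C|.$$

**Definition 1.** For $0<\gamma\le1/4$, the *critical SNR* $\eta^*_\gamma(\rho)$ is the infimum of the $\eta$ for which some test, possibly randomized, has worst-case type I and type II errors at most $\gamma$.

Call a nonempty $S\subseteq V$ *$\rho$-sparse* if $w(\partial S)\le\rho|S|$. Every member of $\mathcal C(\rho)$ is $\rho$-sparse, and every $(\rho/2)$-sparse set of size at most $n/2$ belongs to $\mathcal C(\rho)$. A disjoint union of $\rho$-sparse sets is $\rho$-sparse. The *scale* of $S$ is $j(S)=\lfloor\log_2|S|\rfloor$. A *packing* is a family of disjoint nonempty sets, called *cells*.

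**Definition 2.** Let $\mathbf m=(m_j)$ be a finite sequence of nonnegative integers whose nonzero entries are $m_{(1)}\ge\dots\ge m_{(J)}$. Set
$$\psi_\gamma(\mathbf m)^2=\max_{i\le J}\ \max\Big\{\sqrt{m_{(i)}\log(i/\gamma)},\ \log(i/\gamma)\Big\}.$$
Let $M_j(\rho)$ be the largest number of disjoint $\rho$-sparse sets of scale $j$. Define
$$M(\rho)=\max_jM_j(\rho),\qquad \Psi_\gamma(\rho)=\psi_\gamma\big((M_j(\rho))_j\big).$$

The function $\psi_\gamma$ is nondecreasing in each entry. For fixed $\gamma$, $\Psi_\gamma$ lies between $M^{1/4}$ and $O(M^{1/4}\sqrt{\log\log 4n})$. The term $\log i$ is the price of not knowing which scale carries the signal.

**Notation.** We omit the subscript $\gamma$ when $\gamma=1/4$. The letters $A$ and $c$ denote positive absolute constants that may change between occurrences. For a packing $\mathcal P$, $\Pi_{\mathcal P}$ is the orthogonal projection on the span of the indicators of its cells, so
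$$\|\Pi_{\mathcal P}\mathbf 1_C\|^2=\sum_{P\in\mathcal P}|C\cap P|^2/|P|.$$
Running times are in expectation. As is customary, we treat polynomial-size semidefinite programs as exactly solvable in polynomial time.

## 2 Methods

We first test against sets that are nearly unions of cells of a given packing. We then find packings that make this true of every sparse set.

**Testing with a given packing.** Let $\mathcal P$ have $m_j$ cells of scale $j$, and let $\mathcal J=\{j:m_j\ge1\}$. Rank the elements of $\mathcal J$ by decreasing $m_j$, breaking ties arbitrarily, and put $\ell_j=\log(\operatorname{rank}(j)/\gamma)$. For $i\in\mathcal J$ define
$$D_i=\sum_jm_j2^{-|i-j|},\qquad b_i=\min_{j\in\mathcal J}\{3\ell_j+|i-j|\}.$$
Let $U_i$ be the union of the cells of scale at most $i$. Let $i^*$ be the least $i\in\mathcal J$ with $|U_i|>n/8$, or $\infty$ if there is none.

To remove $\mu$, draw an independent $g\sim N(0,1)$ and form
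$$z=y-\bar y+n^{-1/2}g\mathbf 1\sim N(\beta-\bar\beta,I).$$
For a set $S$ write $Z_S=|S|^{-1/2}\sum_{v\in S}z_v$. Put
$$Q_i=\sum_{P:\,j(P)\ge i}\Big\{(Z_P^2-\tau_{P,i})_+-\mathbb E(g^2-\tau_{P,i})_+\Big\},$$
where $\tau_{P,i}=2(j(P)-i)$ for $i<i^*$ and $\tau_{P,i^*}=0$. The test $T_{\mathcal P,\gamma}$ rejects if, for some $i\in\mathcal J$,
$$i<i^*\ \text{ and }\ |Z_{U_i}|>\sqrt{2b_i},\qquad\text{or}\qquad i\le i^*\ \text{ and }\ Q_i>16\sqrt{D_ib_i}+2b_i.$$
The linear statistics pool the cells on which the signal is faint. The truncated quadratic statistics handle the other cells.

**Proposition 1.** *The test $T_{\mathcal P,\gamma}$ has type I error at most $\gamma$. Its type II error is at most $\gamma$ against every $\beta=\mu\mathbf 1+\delta\mathbf 1_C$ such that*
$$|C|\le n/2,\qquad\|\Pi_{\mathcal P}\mathbf 1_C\|^2\ge\tfrac{15}{16}|C|,\qquad\|\beta-\bar\beta\|\ge A\psi_\gamma(\mathbf m).$$

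The proof is in the appendix.

**Choosing the packings.** Let $A_0$ be a large absolute constant, fixed in the proof of Lemma 2. We call an inflation factor $\alpha$ *admissible* in any of the following cases.

- **(a)** $\alpha=A_0\log k$ for an integer $k\ge2$ with $M(\alpha\rho)\le k$.
- **(b)** $\alpha=A_0\sqrt{\log n\log k}$ for an integer $2\le k\le n$ with $M(\alpha\rho)\le k$.
- **(c)** $\alpha=A_0\log r$, where $r\ge3$ and $G$ has no $K_r$ minor.

Taking $k=n$ shows that $\alpha=A_0\log n$ is always admissible under (b).

For a symmetric matrix $X$ write $d(u,v)=X_{uu}+X_{vv}-2X_{uv}$. In cases (b) and (c), let $\mathcal X$ be the set of $X\succeq0$ with $\operatorname{tr}X=1$ and
$$0\le X_{uv}\le X_{uu},\qquad d(u,v)\le d(u,v')+d(v',v),\qquad\sum_{uv\in E}w_{uv}\,d(u,v)\le\rho,$$
for all vertices $u,v,v'$. The last constraint is the Laplacian constraint of the spectral scan. The matrix $\mathbf 1_C\mathbf 1_C^\top/|C|$ satisfies all of these constraints whenever $C$ is $\rho$-sparse. In case (a), let $\mathcal X$ be the convex hull of those matrices.

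**Lemma 2.** *Let $\alpha$ be admissible and $\varepsilon=1/192$. For every $X\in\mathcal X$ there is a random packing $\mathcal P$ of $\alpha\rho$-sparse sets with $\mathbb E\langle\Pi_{\mathcal P},X\rangle\ge1-4\varepsilon$. In cases (b) and (c) it can be sampled in polynomial time.*

The proof is in the appendix. We now remove the dependence on $X$.

**Proposition 3.** *Let $\alpha$ be admissible. There are $R=O(n)$ packings $\mathcal P_1,\dots,\mathcal P_R$ of $\alpha\rho$-sparse sets such that*
$$\frac1R\sum_{i=1}^R\|\Pi_{\mathcal P_i}\mathbf 1_C\|^2\ge\frac{31}{32}|C|\qquad\text{for every $\rho$-sparse }C.$$
*In cases (b) and (c) they can be found in polynomial time.*

*Proof.* We use online gradient descent [24]. Start from $X_1=\mathbf 1\mathbf 1^\top/n$. Given $X_i$, sample from Lemma 2 until $\langle\Pi_{\mathcal P_i},X_i\rangle\ge1-5\varepsilon$. This inner product never exceeds $1$, so by Markov's inequality each attempt succeeds with probability at least $1/5$.

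Let $X_{i+1}$ be the Frobenius projection of $X_i-h\Pi_{\mathcal P_i}$ on $\mathcal X$, with $h=\varepsilon/n$. For every $X\in\mathcal X$,
$$\|X_{i+1}-X\|_F^2\le\|X_i-X\|_F^2-2h\langle\Pi_{\mathcal P_i},X_i-X\rangle+h^2n.$$
Sum over $i\le R=\lceil2n/\varepsilon^2\rceil$ and use $\|X_1-X\|_F^2\le2$. This gives
$$\frac1R\sum_i\langle\Pi_{\mathcal P_i},X\rangle\ge1-5\varepsilon-\frac1{hR}-\frac{hn}2\ge1-6\varepsilon=\frac{31}{32}.$$
Take $X=\mathbf 1_C\mathbf 1_C^\top/|C|$. ∎

The *packing scan test* draws $B=\lceil\log_2(2/\gamma)\rceil$ packings $\mathcal P$ independently and uniformly from this list. It rejects if any of the tests $T_{\mathcal P,\gamma^2}$ rejects.

## 3 Theoretical Analysis

We begin with the lower bound, which is proved in the appendix.

**Theorem 4.** *For every graph, every $\rho$ and every $\gamma\le1/4$,*
$$\eta^*_\gamma(\rho)\ge c\,\Psi_\gamma(\rho/2).$$

Our main result is the corresponding upper bound.

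**Theorem 5.** *Let $\alpha$ be admissible and $\gamma\le1/4$. The packing scan test has type I error at most $\gamma$. Its type II error is at most $\gamma$ whenever*
$$\eta/\sigma\ge A\,\Psi_\gamma(\alpha\rho).$$
*In cases (b) and (c) it runs in time polynomial in the size of $G$ and in $\log(1/\gamma)$.*

*Proof.* The type I error is at most $B\gamma^2\le\gamma$.

Fix $C\in\mathcal C(\rho)$ with $|C|\le n/2$. By Proposition 3 and Markov's inequality, each sampled packing satisfies $\|\Pi_{\mathcal P}\mathbf 1_C\|^2\ge\frac{15}{16}|C|$ with probability at least $1/2$. So at least one of them does, except with probability $\gamma/2$.

The cell counts of that packing satisfy $m_j\le M_j(\alpha\rho)$. Hence $\psi_{\gamma^2}(\mathbf m)^2\le2\Psi_\gamma(\alpha\rho)^2$. By Proposition 1 the type II error is at most $\gamma/2+\gamma^2\le\gamma$. ∎

**Corollary 6.** *For every graph, every $\rho$ and every $\gamma\le1/4$,*
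$$c\,\Psi_\gamma(\rho/2)\le\eta^*_\gamma(\rho)\le A\,\Psi_\gamma\big(A\rho\log(2+\eta^*_\gamma(\rho))\big).\tag{3}$$
*In cases (b) and (c), a polynomial-time test has both errors at most $\gamma$ once $\eta/\sigma\ge A\,\eta^*_\gamma(2\alpha\rho)$.*

*Proof.* Take $k=\lceil(2+\eta^*_\gamma(\rho))^4\rceil$ and $\alpha=A_0\log k$. If $M(\alpha\rho)\le k$, apply Theorem 5 in case (a). Otherwise $\Psi_\gamma(\alpha\rho)\ge k^{1/4}>\eta^*_\gamma(\rho)$. This proves the upper bound in (3), and Theorem 4 is the lower bound. The last statement follows from Theorem 5 and from Theorem 4 applied at $2\alpha\rho$. ∎

For comparison with the spectral tests, apply (2) and Theorem 4 at sparsity $2\alpha\rho$. This shows that $\Psi(\alpha\rho)$ never exceeds (2) by more than a factor $O(\sqrt\alpha)$. Running the Fourier test alongside ours removes that factor. In the other direction, Section 4.2 exhibits a polynomial gain.

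One would like the inflation to be constant on all graphs. Section 4.3 shows that this is false for (3). There is also a computational obstruction, which applies to every efficient test and does not involve $\Psi$. For a weighted graph $H$ on $N$ vertices, let
$$\phi(H)=\min_S\frac{N\,w(\partial S)}{|S||\bar S|}$$
be the value of its sparsest cut.

**Theorem 7.** *Fix $a\ge1$ and a nondecreasing function $\alpha(n)\ge1$. Suppose that a randomized polynomial-time test, given any $(G,\rho)$, has type I error at most $1/4$, and has type II error at most $1/4$ whenever $\eta\ge a\,\eta^*(\alpha(n)\rho)$. Then, for a constant $b=b(a)$, polynomial-size circuits distinguish $\phi(H)\le1$ from $\phi(H)>b\,\alpha(N^b)$.*

The proof is in the appendix. A recent preprint [17] shows that approximating $\phi$ within any fixed factor is NP-hard. Given that result, constant inflation is impossible unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. Independently of it, inflation $o(\sqrt{\log n})$ would give circuits that beat the $O(\sqrt{\log N})$ approximation of Arora, Rao and Vazirani [5].

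## 4 Specific Graph Models

Here $\gamma=1/4$. Isoperimetric information gives upper bounds on $\Psi$ through the following lemma.

**Lemma 8.** *If every $\rho$-sparse set has at least $n/B$ vertices, then $\Psi(\rho)\le AB^{1/4}$.*

*Proof.* We have $M_j\le n2^{-j}$, and $M_j=0$ unless $2^{j+1}>n/B$. Hence $1\le M_{(i)}\le4B2^{-i}$ for every $i\le J$. Both $M_{(i)}\log(4i)$ and $\log^2(4i)$ are therefore at most $AB$. ∎

Trees and the square lattice are planar, so case (c) applies to them with a constant $\alpha$.

### 4.1 Balanced Binary Trees

**Corollary 9.** *On the balanced binary tree with $\rho\le1$, we have $\eta^*(\rho)\asymp(1+n\rho)^{1/4}$.*

*Proof.* Every nonempty proper subset has a boundary edge, so Lemma 8 applies at $\alpha\rho$ with $B=1+\alpha n\rho$. Conversely, take the smallest complete subtrees with at least $2/\rho$ vertices. They are disjoint and $(\rho/2)$-sparse, and there are at least $n\rho/6$ of them when $n\rho\ge6$. When $n\rho<6$, use $\Psi\ge1$. ∎

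For $\rho\asymp n^{-s}$ with $0<s\le1$, the rate is $n^{(1-s)/4}$. The guarantee in [21] is $n^{(1-s)/2}\log n$, and (2) already has the correct exponent on this graph.

### 4.2 Lattice

**Corollary 10.** *On the $\sqrt n\times\sqrt n$ lattice with $\rho\le1$, we have $\eta^*(\rho)\asymp(1+n\rho^2)^{1/4}$.*

*Proof.* Sets with $|S|\le n/2$ satisfy $|\partial S|\ge\sqrt{|S|}$ [8]. So Lemma 8 applies at $\alpha\rho$ with $B=2+\alpha^2n\rho^2$. Conversely, squares of side $\lceil8/\rho\rceil$ are $(\rho/2)$-sparse, and $cn\rho^2$ disjoint ones fit when $\rho\sqrt n\ge9$. Otherwise use $\Psi\ge1$. ∎

The bound (2) is of order $(n\rho)^{1/4}$ here. It is therefore too large by a factor of order $\rho^{-1/4}$.

### 4.3 Hypercube

**Corollary 11.** *On the hypercube $\{0,1\}^p$, we have $\eta^*(2)^2\ge\log(1+p)$, while $\Psi(\rho')\le A2^{\rho'/4}$ for every $\rho'$.*

*Proof.* Harper's inequality [13] states that $|\partial S|\ge|S|\log_2(n/|S|)$. So Lemma 8 applies with $B=2^{\rho'}$.

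The $p$ coordinate cuts belong to $\mathcal C(2)$, and their centered indicators are orthogonal. The uniform prior on the corresponding signals of norm $\eta$ has $\chi^2$ divergence $(e^{\eta^2}-1)/p$ from the null. This is at most $1$ when $\eta^2\le\log(1+p)$. By inequality (6) in the appendix, no test then has both errors at most $1/4$. ∎

Thus $\eta^*(2)\to\infty$ as $p\to\infty$, and any bound $\eta^*(2)\le O(1)\cdot\Psi(2\alpha)$ forces
$$\alpha\ge2\log_2\eta^*(2)-O(1).$$
The logarithm in (3) cannot be replaced by a function of smaller order.

## 5 Discussion

Up to a change of sparsity, a count of disjoint sparse sets determines the critical SNR within absolute constants. The change needed in general is logarithmic in the SNR. On minor-free graphs it is constant, and the rate is attained in polynomial time.

Two questions are not settled here. First, the best inflation for polynomial-time tests lies between the approximability of sparsest cut and $O(\sqrt{\log n\log k})$, and we have not located it exactly. Second, the hypercube shows that (3) is optimal as a function of the SNR, but its SNR is very small compared with $n$. We do not know whether inflation of order $\log n$ is ever necessary.

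## 6 Appendix

### 6.1 Proofs in Section 2

**Proof of Proposition 1.** Write $\psi=\psi_\gamma(\mathbf m)$. For $j\in\mathcal J$ we have $1\le\ell_j\le\psi^2$ and $m_j\ell_j\le\psi^4$. Hence, for $i\in\mathcal J$,
$$3\log(1/\gamma)\le b_i\le3\psi^2,\qquad D_ib_i\le\sum_j2^{-|i-j|}m_j(3\ell_j+|i-j|)\le13\psi^4.\tag{4}$$
Also
$$\sum_{i\in\mathcal J}e^{-b_i}\le\sum_{j\in\mathcal J}e^{-3\ell_j}\sum_{h\in\mathbb Z}e^{-|h|}\le3\gamma^3,\qquad|U_i|\le2^{i+1}D_i.$$
If $i^*$ is finite, the number of cells of scale at least $i^*$ is at most $n2^{-i^*}<8|U_{i^*}|2^{-i^*}\le16D_{i^*}$. So for every $i\le i^*$ in $\mathcal J$,
$$\sum_{P:\,j(P)\ge i}e^{-\tau_{P,i}/2}\le16D_i.$$

*Type I error.* Under the null the $Z_P$ are independent standard normals. The variable $W=(g^2-\tau)_+$ satisfies $\mathbb P(W>x)\le e^{-(\tau+x)/2}$ for $x\ge0$. Thus $\mathbb EW^q\le q!\,2^qe^{-\tau/2}$ for integers $q\ge2$.

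Bernstein's inequality [9, Theorem 2.10] applies with variance bound $128D_i$ and scale parameter $2$. It gives
$$\mathbb P\big(Q_i>16\sqrt{D_ib_i}+2b_i\big)\le e^{-b_i}.$$
Each linear statistic also exceeds its threshold with probability at most $e^{-b_i}$. The type I error is at most $6\gamma^3\le\gamma$.

*Type II error.* Let $\eta=\|\beta-\bar\beta\|$. Call a cell *full* if $|C\cap P|\ge\frac34|P|$. If $F$ vertices of $C$ lie in full cells, then
$$\tfrac{15}{16}|C|\le\|\Pi_{\mathcal P}\mathbf 1_C\|^2\le F+\tfrac34(|C|-F),$$
so $F\ge\frac34|C|$. For a full cell, $\theta_P=\mathbb EZ_P$ satisfies
$$\theta_P^2=\delta^2|P|\Big(\frac{|C\cap P|}{|P|}-\frac{|C|}n\Big)^2\ge\frac{\delta^2|P|}{16}.$$
Let $i_1$ be the least $i\in\mathcal J$ such that $i=i^*$ or $\delta^22^i\ge32$, with $i_1=\infty$ if there is none.

*Case 1: cells of scale less than $i_1$ contain at least $\frac38|C|$ vertices of $C$.* Let $i$ be the largest element of $\mathcal J$ below $i_1$. Then $|U_i|\le n/8$ and $|U_i|\le64D_i/\delta^2$. Therefore
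$$(\mathbb EZ_{U_i})^2=\frac{\delta^2\big(|C\cap U_i|-|C||U_i|/n\big)^2}{|U_i|}\ge\frac{\delta^4|C|^2}{1024D_i}\ge\frac{\eta^4}{1024D_i}.$$
By (4) this is at least $8b_i$ when $\eta\ge A\psi$. The test then fails with probability at most $e^{-b_i}\le\gamma$.

*Case 2: otherwise.* Put $i=i_1$, and let $I$ be the set of full cells of scale at least $i$. These contain at least $\frac38|C|$ vertices of $C$, so
$$S:=\sum_{P\in I}\theta_P^2\ge\tfrac3{128}\eta^2.$$
If $i<i^*$, then $\theta_P^2\ge2^{j(P)-i+1}\ge\max\{2\tau_{P,i},1\}$ for $P\in I$. If $i=i^*$, then $\tau_{P,i}=0$ and $|I|\le16D_i$. In both situations
$$\sum_{P\in I}\tau_{P,i}\le S/2,\qquad|I|\le16D_i+S.$$

The term of $Q_i$ indexed by $P\in I$ is at least $Z_P^2-\tau_{P,i}-1$. The noncentral $\chi^2$ bound [7, Lemma 8.1] gives, with probability at least $1-e^{-b_i}$,
$$\sum_{P\in I}Z_P^2\ge|I|+S-2\sqrt{(|I|+2S)b_i}.$$

The remaining terms are independent and stochastically at least as large as under the null. For independent nonnegative variables, the inequality $e^{-x}\le1-x+x^2/2$ gives a sub-Gaussian lower tail with variance proxy $\sum\mathbb EW^2\le128D_i$. So these terms sum to at least $-16\sqrt{D_ib_i}$ with probability at least $1-e^{-b_i}$.

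Hence, except with probability $2e^{-b_i}\le\gamma$,
$$Q_i\ge S/2-2\sqrt{(16D_i+3S)b_i}-16\sqrt{D_ib_i}.$$
By (4) this exceeds the threshold when $\eta\ge A\psi$. ∎

**Proof of Lemma 2.** Write $x_v=X_{vv}$ and $x(S)=\sum_{v\in S}x_v$, so that $x(V)=1$. The constraints give
$$|x_u-x_v|\le d(u,v)\le x_u+x_v.$$
In cases (a) and (b), set $\theta=\varepsilon/(12k)$ and $K=2/(\varepsilon\theta)$.

*Step 1: levels.* Draw $\xi$ uniformly from $[0,1]$. If $x_v>0$, let $a(v)$ be the least number of the form $2^{\xi+h}$, $h\in\mathbb Z$, that is at least $x_v$. Otherwise let $a(v)=0$. A *level* is the set $W$ of all vertices sharing a value $a>0$. On it, $a/2<x_v\le a$. If $x_u\ge x_v$ and $x_u>0$, then
$$\mathbb P(a(u)\ne a(v))\le\min\{1,\log_2(x_u/x_v)\}\le\frac{2(x_u-x_v)}{x_u}\le\frac{2d(u,v)}{x_u}.$$

*Step 2: partitioning a level.* Call $u,v\in W$ *far* if $d(u,v)>\varepsilon a$. We construct a random partition of $W$ with two properties.

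- An edge $uv$ inside $W$ is cut with probability at most $\Lambda d(u,v)/a$.
- A far pair lies in one cell with probability at most $1/K$, and never in case (c).

In case (a), write $X=\sum_C\pi_C\mathbf 1_C\mathbf 1_C^\top/|C|$ as a convex combination. Select each $C$ independently with probability $1-\exp(-\Lambda\pi_C/(a|C|))$, and cut $W$ along all selected sets. Then $u$ and $v$ stay together with probability $e^{-\Lambda d(u,v)/a}$. So $\Lambda=\varepsilon^{-1}\log K=O(\log k)$ works.

In case (b), let $(f_v)_{v\in W}$ be vectors with Gram matrix $(X_{uv}/a)$. Together with the origin, they satisfy the triangle inequalities for squared Euclidean distance. The orthogonal separator theorem ([10], in the form stated in [6, Section 2]) samples, in polynomial time, a random set $S\subseteq W$ with the following properties. For some $p\ge1/\mathrm{poly}(n)$ and $D=O(\sqrt{\log n\log K})$:

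- $\mathbb P(u\in S)=p\|f_u\|^2$.
- $\mathbb P(u,v\in S)\le K^{-1}\min\{\mathbb P(u\in S),\mathbb P(v\in S)\}$ whenever $\|f_u-f_v\|^2\ge\varepsilon\min\{\|f_u\|^2,\|f_v\|^2\}$.
- $S$ contains exactly one of $u,v$ with probability at most $pD\|f_u-f_v\|^2$.

Draw independent copies of $S$, and assign each vertex to the first copy that contains it. Condition on the first copy that meets $\{u,v\}$. Since $\|f_u\|^2\in(1/2,1]$, both properties follow with $\Lambda=2D$.

In case (c), give each edge $uv$ of $G$ the length $d(u,v)$, contracting edges of length zero. The shortest-path metric dominates $d$ and agrees with it on edges. By [12], for any $\Delta>0$ one can sample in polynomial time a partition into parts of diameter at most $\Delta$ with the following property. Each ball of radius $s\Delta$, for $s\le c$, lies in one part with probability at least $e^{-As\log r}$. Take $\Delta=\varepsilon a$ and restrict the partition to $W$. Both properties hold with $\Lambda=O(\log r)$.

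Choose $A_0$ so that $\alpha\ge(8+2\Lambda)/\varepsilon$ in all three cases. Let $\mathcal P$ consist of the $\alpha\rho$-sparse cells obtained in all levels. Then
$$1-\langle\Pi_{\mathcal P},X\rangle=\sum_{P\notin\mathcal P}x(P)+\sum_{P\in\mathcal P}\frac1{2|P|}\sum_{u,v\in P}d(u,v),\tag{5}$$
where the first sum is over the discarded cells. Each term of the second sum is at most $x(P)$.

*Step 3: discarded cells.* Write $a(P)$ for the value of $a$ on the cell $P$. Then $\sum_Pa(P)w(\partial P)$, taken over all cells, is the sum of $w_{uv}(a(u)+a(v))$ over the cut edges. Since $a(u)+a(v)\le4\max\{x_u,x_v\}$, Steps 1 and 2 give
$$\mathbb E\sum_Pa(P)w(\partial P)\le(8+2\Lambda)\sum_{uv\in E}w_{uv}d(u,v)\le(8+2\Lambda)\rho.$$
A discarded cell satisfies $x(P)\le a(P)|P|\le a(P)w(\partial P)/(\alpha\rho)$. So the first sum in (5) has expectation at most $\varepsilon$.

*Step 4: pairs that are not far.* In a cell $P$ these contribute at most $\varepsilon a|P|/2\le\varepsilon x(P)$ to (5). Their total contribution is at most $\varepsilon$. This finishes case (c).

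*Step 5: small cells.* Call a cell of $\mathcal P$ in level $W$ *small* if its size is at most $s=\theta|W|$. If there is one, then $s\ge1$, and we choose $j\ge0$ with $s\le2^j<2s$.

Merge the small cells of $W$ greedily into groups of size in $[2^j,2^{j+1})$, leaving fewer than $2^j$ vertices over. The groups are disjoint $\alpha\rho$-sparse sets of scale $j$, so there are at most $k$ of them. The small cells therefore cover at most $(2k+1)2^j\le6k\theta|W|$ vertices. They contribute at most $6k\theta|W|a\le\varepsilon x(W)$ to (5).

*Step 6: far pairs in the other cells.* Each ordered far pair in a cell of size greater than $\theta|W|$ contributes at most $a/(\theta|W|)$. The expected number of such pairs in $W$ is at most $|W|^2/K$. Their expected contribution is at most $a|W|/(\theta K)\le\varepsilon x(W)$.

Summing over the levels, the expectation of (5) is at most $4\varepsilon$. ∎

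### 6.2 Proofs in Section 3

**Proof of Theorem 4.** For a prior on the alternative, the mixture has divergence $\chi^2=\mathbb Ee^{\langle\beta,\beta'\rangle}-1$ from $N(0,I)$, where $\beta,\beta'$ are independent draws. If a test has both errors at most $\gamma$, the Cauchy–Schwarz inequality gives $(1-\gamma)^2\le\gamma(1+\chi^2)$. As $\gamma\le1/4$, this implies
$$\chi^2\ge\frac5{16\gamma}.\tag{6}$$

Let $i$ attain the maximum that defines $\Psi=\Psi_\gamma(\rho/2)$. Put $M=M_{(i)}(\rho/2)$, $\ell=\log(i/\gamma)$ and $\varepsilon=1/40$. In this proof "sparse" means $(\rho/2)$-sparse. We construct a prior with $\|\beta-\bar\beta\|^2\ge\varepsilon\Psi^2/64$ and $\chi^2\le12\varepsilon/\gamma$, which violates (6).

Except in one trivial case, the prior first draws a scale $j$ uniformly from a set $\mathcal I$ with $|\mathcal I|\ge i/2$, and it satisfies
$$\mathbb E\big[e^{\langle\beta,\beta'\rangle}\mid j,j'\big]\le\exp\big(\varepsilon\ell\,2^{-|j-j'|/2}\big).\tag{7}$$
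This is enough. Indeed, $e^{s\ell}-1\le se^\ell$ for $s\in[0,1]$, so
$$\chi^2\le\frac{\varepsilon e^\ell}{|\mathcal I|}\sum_{h\in\mathbb Z}2^{-|h|/2}\le\frac{12\varepsilon}\gamma.$$

*Case 1: $M<16\ell$.* Then $\Psi^2\le4\ell$.

If $i\le3$, use a single centered alternative with $\|\beta\|^2=\varepsilon\ell$. It has $\chi^2\le\varepsilon e^\ell\le3\varepsilon/\gamma$.

If $i\ge4$, at least $i-2\ge i/2$ scales contain a sparse set $S_j$ and satisfy $2^{j+1}\le n/2$. Let these scales form $\mathcal I$, and take
$$\beta=(\varepsilon\ell\,2^{-j-1})^{1/2}\mathbf 1_{S_j}.$$
Then $\|\beta-\bar\beta\|^2\ge\varepsilon\ell/4$. The bound $|S_j\cap S_{j'}|\le2^{\min(j,j')+1}$ gives (7).

*Case 2: $M\ge16\ell$.* Then $\Psi^2=\sqrt{M\ell}$. Let $\mathcal I$ consist of $i$ scales with $M_j\ge M$. At each such scale choose $M$ disjoint sparse sets, and call their union $V_j$.

Discard a chosen set $S$ of scale $j'$ if $|S\cap V_j|>10\cdot2^{(j+j')/2}$ for some $j<j'$ in $\mathcal I$. Since $|V_j|\le M2^{j+1}$, the number discarded at any one scale is at most $\frac M5\sum_{h\ge1}2^{-h/2}<M/2$.

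Let $g=\lfloor\sqrt{M/\ell}\rfloor\ge4$ and $q=\lfloor M/(2g)\rfloor$. Then
$$\sqrt{M\ell}/4\le q\le M/8,\qquad q/g\le2\ell.$$
At each scale arrange $qg$ surviving sets into $q$ groups of $g$. Given $j$, let $C$ be the union of one uniformly chosen set from each group, the choices being independent. This union is sparse and $|C|\le q2^{j+1}\le n/4$, so $C\in\mathcal C(\rho)$. With $\kappa=\varepsilon/8$, take
$$\beta=(\kappa2^{-j})^{1/2}\mathbf 1_C.$$
Then $\|\beta-\bar\beta\|^2\ge\kappa q/2\ge\varepsilon\Psi^2/64$.

To check (7), let $j\le j'$ and condition on $C$. The inner product $\langle\beta,\beta'\rangle$ is a sum of $q$ independent terms $\zeta_h=\kappa2^{-(j+j')/2}|C\cap S'_h|$, where $S'_h$ is the set chosen from group $h$. Each term lies in $[0,10\kappa]\subset[0,1]$. This follows from the discarding rule if $j<j'$, and from $|S_h'|\le2^{j+1}$ if $j=j'$. Moreover,
$$\sum_h\mathbb E\zeta_h\le\kappa2^{-(j+j')/2}\,\frac{|C|}g\le4\kappa\ell\,2^{-(j'-j)/2}.$$
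Since $e^\zeta\le1+2\zeta$ on $[0,1]$, inequality (7) follows. ∎

**Proof of Theorem 7.** We hide a few graphs with sparse cuts among many expanders, and show that a near-optimal test must tell the two kinds apart.

Consider a packing with at most two scales and at most $m$ cells of each. At $\gamma=1/4$, Proposition 1 requires SNR at most $A_1m^{1/4}$, for an absolute constant $A_1$. Fix integers $\kappa\ge4(aA_1)^4$ and $t$ with $2^t\ge32\kappa$. Put
$$\rho=2t+2,\qquad g=N^{t2^t},\qquad q=\kappa g,\qquad m=qg,\qquad n=mg.$$

Call an $N$-vertex graph $H$ *expanding* if $\phi(H)>16\rho\,\alpha(n)$. For $s\le N/2$, call it *$s$-separable* if it has a $1$-sparse set $S$ of size $s$, and fix one such set for each such graph. A graph with $\phi(H)\le1$ is $s$-separable for some $s$. So it suffices to build, for each $s$, a polynomial-size circuit that distinguishes $s$-separable graphs from expanding ones. We restrict to inputs of description length at most $L$.

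*The experiment.* Let $\mathcal S$ and $\mathcal E$ be arbitrary distributions on $s$-separable and expanding inputs respectively, and let $\mathcal D\in\{\mathcal S,\mathcal E\}$. Arrange $m$ positions in $q$ groups of $g$, and mark one uniformly random position in each group. Independently draw a graph from $\mathcal S$ at each marked position and from $\mathcal D$ at each other position.

Replace each graph by its Cartesian power with exponent $t2^t$, which we call a *gadget*. Let $G$ be the disjoint union of the gadgets, together with a fixed spanning path of total weight $1$.

Split the coordinates of a gadget into $2^t$ blocks of size $t$. In each marked gadget choose a block uniformly, and select the vertices whose coordinates in that block all lie in $S$. With $p=s/N\le1/2$, this selects $p^tg$ vertices, and they form a $t$-sparse set of the gadget.

The union $C$ of the selected sets is $(t+1)$-sparse in $G$ and has size at most $n/2$. So $C\in\mathcal C(\rho)$. Run the test on $y\sim N(\beta,I)$ with $\beta=(p^tg)^{-1/2}\mathbf 1_C$, which satisfies $\|\beta-\bar\beta\|^2\ge q/2$.

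*If $\mathcal D=\mathcal E$, the test rejects with probability at least $3/4$.* Let $\mathcal P$ consist of the unmarked gadgets and the single vertices of the marked gadgets. It has at most $m$ cells of each kind.

For a subset $T$ of an unmarked gadget built from $H$, the Efron–Stein inequality gives
$$\frac{|T|(g-|T|)}g\le\sum_\lambda\frac{|T\cap\lambda|\,|\lambda\setminus T|}N\le\frac{w(\partial T)}{\phi(H)}.$$
Here $\lambda$ runs over the axis-parallel copies of $H$, and the boundary is taken inside the gadget. Summing over gadgets, every $C'\in\mathcal C(\alpha(n)\rho)$ satisfies
$$|C'|-\|\Pi_{\mathcal P}\mathbf 1_{C'}\|^2\le|C'|/16.$$
Hence $a\,\eta^*(\alpha(n)\rho)\le aA_1m^{1/4}\le\sqrt{q/2}$, and the assumed power guarantee applies.

*If $\mathcal D=\mathcal S$, the test rejects with probability at most $1/2$.* The marks are now independent of the sampled graphs. Condition on these graphs and take two independent copies of $\beta$.

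In a given group the two marks coincide with probability $1/g$. When they do, that group contributes $1$ to $\langle\beta,\beta'\rangle$ if the blocks also coincide, and $p^t$ otherwise. Thus
$$\mathbb Ee^{\langle\beta,\beta'\rangle}\le\big(1+4\cdot2^{-t}/g\big)^q\le e^{1/8}.$$
The law of $y$ is therefore within total variation distance $1/4$ of the null. Under the null the test rejects with probability at most $1/4$.

*From the test to circuits.* Change the unmarked positions from $\mathcal S$ to $\mathcal E$ one at a time. Some step raises the rejection probability by at least $1/(4m)$. The vector $y$ is independent of the graph being changed. By averaging, we may fix all the other randomness and keep this advantage. This includes the coins of the test and the polynomially many bits of $y$ that it can read. We obtain a polynomial-size circuit $F$ with
$$\mathbb E_{\mathcal E}F-\mathbb E_{\mathcal S}F\ge\frac1{4m}.$$

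We finish with a standard minimax argument, as in [14]. The size bound on $F$ does not depend on $\mathcal S$ or $\mathcal E$. So there is one distribution over such circuits with
$$\mathbb EF(H)-\mathbb EF(H')\ge\frac1{4m}$$
for every expanding $H$ and every $s$-separable $H'$.

Draw $O(m^2L)$ circuits from this distribution. By Hoeffding's inequality and a union bound over the at most $2^{L+1}$ inputs, some draw has an average that separates the two classes at a fixed threshold. This is the required circuit. Finally, $\rho$ depends only on $a$, and $n\le N^b$ for a constant $b=b(a)\ge16\rho$. ∎
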